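\documentclass[10pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\err}{\mathsf{e}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title{Modified Scattering for the One-Dimensional Soft Coulomb Hartree Equation: Large Data and the Optimal Weight}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Yang and You proved modified scattering, with a phase of order $(\log t)^2$, for the one-dimensional soft Coulomb Hartree equation with small, exponentially localized data. We remove the exponential localization and, for repulsive interactions, the smallness. In the repulsive case, every solution with $\la x\ra u_0\in L^2$ has these asymptotics in $L^2\cap L^4$, with a polynomial rate. For either sign, the asymptotics and the sharp decay hold in $L^2\cap L^\infty$ when $\la x\ra^su_0$ is small in $L^2$ for some $s>1/2$. This range of $s$ is optimal.

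The large-data proof gains a power of time over the pseudoconformal estimate. It uses a virial identity whose multiplier is one implicit step of the porous medium flow, together with displacement convexity.
\end{abstract}

\section{Introduction}
This paper concerns the Hartree equation with the soft Coulomb potential,
\begin{equation}\label{eq:H}
 i\partial_tu=-\tfrac12\partial_x^2u+\mu(w*|u|^2)u,\qquad u|_{t=0}=u_0,\qquad w(x)=(1+x^2)^{-1/2},
\end{equation}
where $x\in\RR$ and $\mu\neq0$. The interaction is repulsive if $\mu>0$ and attractive if $\mu<0$. The equation is globally well posed in $L^2$, and we ask how its solutions behave as $t\to\infty$.

Yang and You \cite{YY} found that the tail of $w$ produces the phase correction
\begin{equation}\label{eq:Theta}
 \Theta(t,\xi)=\frac{\mu}{2\pi}\Big((\log t)^2|\widehat{u_\infty}(\xi)|^2+(\log t)\,F[|\widehat{u_\infty}|^2](\xi)\Big).
\end{equation}
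Here $u_\infty$ is the asymptotic state, and $F$ is the Fourier multiplier with symbol $k_0(\eta)=2\log(2/|\eta|)-2\gamma_E$, where $\gamma_E$ is Euler's constant. (In \cite{YY} the same operator is written as a singular integral.) The two errors to be estimated are
\begin{align*}
 \cE_1(t)&=u(t)-e^{it\partial_x^2/2}e^{-i\Theta(t,-i\partial_x)}u_\infty,\\
 \cE_2(t,x)&=u(t,x)-(2\pi it)^{-1/2}e^{ix^2/(2t)}e^{-i\Theta(t,x/t)}\widehat{u_\infty}(x/t).
\end{align*}
The main theorem of \cite{YY} assumes that $\varepsilon=\|e^{\sigma|x|}u_0\|_{L^2}$ is small for some $\sigma>0$. It gives the free decay rate, phase mixing bounds, and the bound $\varepsilon t^{-3/2+1/p}\log^{5+4\delta}(1+t)$, $\delta>0$, for both errors in $L^p$, $2\le p\le\infty$.

\subsection{Long-range scattering for small data}
For the one-dimensional cubic equation, Hayashi and Naumkin \cite{HN} proved modified scattering for small data in weighted Sobolev spaces. Their argument lets the weighted norm grow like $t^{C\varepsilon^2}$. For \eqref{eq:H} the same estimate gives only $\exp(C\varepsilon^2\log^2t)$, and extracting the phase first loses half a derivative \cite{YY}. A similar loss occurs for the kernels $|x|^{-\gamma}$, $0<\gamma<1$, on the line. It has been handled in analytic and Gevrey classes \cite{HKN,GV,YY}.

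\subsection{Long-range scattering for large data}
Large-data asymptotics for the defocusing cubic equation are known through inverse scattering; see Deift and Zhou \cite{DZ} and, for $L^2$ data, Chen \cite{Chen}. Without integrability, Georgiev and Ozawa \cite{GO} obtained $L^2$ convergence for that equation under the assumption $\|u(t)\|_{L^\infty}\lesssim t^{-1/2}$. Their unconditional decay rate is $t^{-1/3}$. Kawamoto and Mizutani \cite{KM} solved the final-state problem for large data.

The closest result to our first theorem is due to Xie \cite{Xie}. She proved large-data modified scattering in $L^2$, without a rate, for the repulsive Coulomb Hartree equation in three dimensions. There the rescaled energy is monotone, and the limiting field is smoother than the density. For \eqref{eq:H} the rescaled energy grows, and the leading term of \eqref{eq:Theta} is the density itself. We know of no earlier large-data scattering result for \eqref{eq:H}.

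\subsection{Main results}
Let $J(t)=x+it\partial_x$.

\begin{theorem}[Arbitrary data]\label{thm:large}
There is an absolute constant $c>0$ with the following property. Let $\mu>0$ and $\la x\ra u_0\in L^2$. Then, for $t\ge1$ and $2\le p\le4$,
\begin{equation}\label{eq:largedecay}
 \|J(t)u(t)\|_{L^2}\lesssim t^{1/2-c},\qquad \|u(t)\|_{L^p}\lesssim t^{-1/2+1/p},\qquad \|u(t)\|_{L^\infty}\lesssim t^{-1/3-c}.
\end{equation}
Moreover, there is $u_\infty\in L^2$ with $\|u_\infty\|_{L^2}=\|u_0\|_{L^2}$ and $|\widehat{u_\infty}|^2\in H^c$ such that
\begin{equation}\label{eq:largescat}
 \|\cE_1(t)\|_{L^2}\lesssim t^{-c},\qquad \|\cE_2(t)\|_{L^p}\lesssim t^{-1/2+1/p-c}.
\end{equation}
The implicit constants depend only on $\mu$ and on an upper bound for $\|\la x\ra u_0\|_{L^2}$.
\end{theorem}

\begin{theorem}[Small data]\label{thm:small}
Let $\mu\ne0$, $\frac12<s'<s$, and $0<\beta<\min\{1,(s-s')/2\}$. There is $\varepsilon_0=\varepsilon_0(\mu,s,s',\beta)>0$ such that the following holds if $\varepsilon:=\|\la x\ra^su_0\|_{L^2}\le\varepsilon_0$. There is $u_\infty$ with $\|\widehat{u_\infty}\|_{H^{s'}}\lesssim\varepsilon$ such that, for $t\ge1$ and $2\le p\le\infty$,
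\begin{equation}\label{eq:smallscat}
 \|u(t)\|_{L^p}\lesssim\varepsilon t^{-1/2+1/p},\qquad
 \|\cE_1(t)\|_{L^p}+\|\cE_2(t)\|_{L^p}\lesssim\varepsilon t^{-1/2+1/p-\beta}.
\end{equation}
For integers $0\le m<s'-\frac12$ and $1\le p\le\infty$,
\begin{equation}\label{eq:mixing}
 \|\partial_x^m|u(t)|^2\|_{L^p}\lesssim\varepsilon^2t^{-m-1+1/p}.
\end{equation}
If $s>5$, then also
\begin{equation}\label{eq:log4}
 \|\cE_1(t)\|_{L^p}+\|\cE_2(t)\|_{L^p}\lesssim\varepsilon t^{-3/2+1/p}\log^4(2+t),\qquad 2\le p\le\infty.
\end{equation}
\end{theorem}

Neither the sign condition in Theorem \ref{thm:large} nor the condition $s>\frac12$ in Theorem \ref{thm:small} can be dropped.

\begin{proposition}\label{prop:optimal}
Let $\varepsilon>0$.
\begin{enumerate}
\item If $\mu<0$, there is $u_0\in C_c^\infty$ with $\|\la x\ra^{1/2}u_0\|_{L^2}\le\varepsilon$ and $\inf_t\|u(t)\|_{L^4}>0$. For this solution, no $u_\infty\in L^2$ and no real phase $\Theta$ give $\|\cE_2(t)\|_{L^2}\to0$.
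\item For any $\mu\neq0$, there is $u_0$ with $\|\la x\ra^{1/2}u_0\|_{L^2}\le\varepsilon$ and $u(1)\notin L^\infty$.
\end{enumerate}
\end{proposition}

\begin{remark}
Estimate \eqref{eq:log4} lowers the logarithmic power of \cite{YY} from $5+4\delta$ to $4$, under a polynomial weight. The bounds of \cite{YY} on derivatives of all orders use the stronger localization and are not claimed here.
\end{remark}

\subsection{Idea of proof}
This subsection is informal. After the pseudoconformal transformation, the equation describes a fluid of density $\rho$. Its energy $H$ is the sum of a potential energy and a kinetic energy $D\sim t^{-1}\|Ju\|_{L^2}^2$. Only $D$ is dissipated. To obtain a power decay of $D$, we must bound the excess potential energy by the dissipation.

In the mass coordinate the motion is a damped second-order system. Its potential energy is, up to small errors, convex; this is McCann's displacement convexity \cite{McC}. For such systems it is standard to add a virial term to the energy, as in \cite{SBC}. The obstacle here is the quantum pressure, whose contribution to the virial has no sign for a general multiplier. We take as multiplier the displacement in one implicit step of the porous medium flow, in the sense of Jordan, Kinderlehrer and Otto \cite{JKO}. For this choice the quantum pressure has the favorable sign (Lemma \ref{lem:step}), and a Lyapunov functional gives $D\lesssim t^{-c}$.

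For small data we bootstrap the $H^r$ norm of $\rho$, with $r>\frac12$. At frequency $N$, a normal form correction of the energy, in the spirit of \cite{Sh,HITW}, prevents growth until $t\approx N^2/\log N$. A related energy appears in \cite{KM}. After that time the continuity equation limits the growth to a small power of $N$. The apparent loss of half a derivative is thus an arbitrarily small loss, incurred only once.

\subsection{Future directions}
For large data we do not prove the rate $t^{-1/2}$ in $L^\infty$. The exponent $c$ produced by the proof is very small, and we have not tried to optimize it. We also do not know whether $s'=s$ is possible in Theorem \ref{thm:small}.

\subsection*{Organization of the paper}
Sections \ref{sec:prelim} and \ref{sec:lwp} contain the transformed equation and the finite-time theory. Sections \ref{sec:large} and \ref{sec:small} give the a priori bounds for large and small data. They are independent of each other, and their auxiliary notation is local. The theorems are proved in Section \ref{sec:scat}, and Proposition \ref{prop:optimal} in Section \ref{sec:opt}.

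\section{Preliminaries}\label{sec:prelim}
\subsection{Notations}
We write $\widehat f(\eta)=\int e^{-iv\eta}f(v)\,dv$, $\|\cdot\|_p=\|\cdot\|_{L^p}$, $\kappa=\mu/(2\pi)$, and $L=\log(2+t)$. The push-forward of a density $f$ under an increasing map $\phi$ is $\phi_\#f=(f/\phi')\circ\phi^{-1}$.

\subsection{Pseudoconformal transformation}
As in \cite{YY}, put $b(t,v)=(2\pi it)^{1/2}e^{-itv^2/2}u(t,tv)$ for $t\ge1$. Let
\[
 \rho=|b|^2,\qquad j=\Im(\bar b\,b_v),\qquad M=\int\rho\,dv=2\pi\|u_0\|_2^2,\qquad w_t(z)=tw(tz).
\]
Then
\begin{equation}\label{eq:b}
 i\partial_tb+\frac1{2t^2}b_{vv}=Vb,\qquad V=\frac\kappa t\,w_t*\rho,
\end{equation}
and the local conservation laws are
\begin{equation}\label{eq:cons}
 \partial_t\rho=-t^{-2}j_v,\qquad
 \partial_tj=-t^{-2}\partial_v\big(|b_v|^2-\tfrac14\rho_{vv}\big)-\rho V_v .
\end{equation}
We shall use the identity
\begin{equation}\label{eq:polar}
 \rho|b_v|^2=j^2+\tfrac14\rho_v^2 .
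\end{equation}

Let $\cS(t)=e^{-i\partial_v^2/(2t)}$. By the usual factorization of the free group, $\cS(t)^{-1}b(t)$ is the Fourier transform of $e^{-it\partial_x^2/2}u(t)$. Hence, with $b_*=e^{-i\Theta}\widehat{u_\infty}$,
\begin{equation}\label{eq:errors}
 \|\cE_1\|_p=\frac{t^{-1/2+1/p}}{\sqrt{2\pi}}\|b-\cS b_*\|_p,\qquad
 \|\cE_2\|_p=\frac{t^{-1/2+1/p}}{\sqrt{2\pi}}\|b-b_*\|_p .
\end{equation}

\subsection{The interaction kernel}
We have $\widehat{w_t}(\eta)=k(\eta/t)$, where $k(x)=2K_0(|x|)$ and $K_0$ is the modified Bessel function. The function $k$ is positive, decreases in $|x|$, and tends to infinity at $0$. The standard expansions of $K_0$ give
\begin{equation}\label{eq:k}
 k(x)\lesssim\log(2+1/|x|),\qquad |xk'(x)|\lesssim1,\qquad |k(x)-k_0(x)|\lesssim_\vartheta|x|^\vartheta\quad(0<\vartheta\le1).
\end{equation}
Using $|\widehat\rho|\le M$ at low frequencies, we get
\begin{equation}\label{eq:V}
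 \|V\|_{H^r}\lesssim t^{-1}L\,(\|\rho\|_{H^r}+M),\qquad r\ge0 .
\end{equation}

\section{Local well-posedness}\label{sec:lwp}
\begin{lemma}\label{lem:lwp}
For $u_0\in L^2$, equation \eqref{eq:H} has a unique solution in $C(\RR;L^2)$. It conserves mass and depends continuously on $u_0$. Schwartz data give Schwartz solutions. For $s\ge0$ and $t,t'\in[0,T]$,
\[
 \|\la J(t)\ra^su(t)\|_2\le\exp\big(C_{s,T}|\mu|\|u_0\|_2^2\big)\,\|\la J(t')\ra^su(t')\|_2 .
\]
\end{lemma}
\begin{proof}
Each derivative of $w*|u|^2$ is bounded by a constant times $\|u\|_2^2$. A contraction argument and mass conservation therefore give global solutions in every $H^k$, $k\ge0$. The operator $\la J(t)\ra^s$ commutes with the free equation, and for $t>0$ it equals $e^{ix^2/2t}\la t\partial_x\ra^se^{-ix^2/2t}$. By the Leibniz rule and interpolation, multiplication by $w*|u|^2$ has norm at most $C_{s,T}\|u_0\|_2^2$ with respect to $\|\la J(t)\ra^s\cdot\|_2$. Gronwall's inequality gives the estimate. The bounds for all $k$ and $s$ give the Schwartz property.
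\end{proof}

Note that $\|b(t)\|_{H^s}=\sqrt{2\pi}\|\la J(t)\ra^su(t)\|_2$. In the next two sections we assume that $u_0$ is a Schwartz function. The constants there depend only on the weighted norms in the theorems. Propositions \ref{prop:large} and \ref{prop:small} then extend to general data by approximation and weak compactness.

\section{Nonlinear estimates for large data}\label{sec:large}
\begin{proposition}\label{prop:large}
Let $\mu>0$, $\la x\ra u_0\in L^2$, and $c_0=10^{-6}$. Then, for $t\ge1$,
\[
 \|b_v(t)\|_2\lesssim t^{1/2-c_0},\qquad \|\rho(t)\|_{H^{c_0/4}}\lesssim1 .
\]
\end{proposition}
After multiplying $b$ by $\sqrt\kappa$, we may assume $\kappa=1$.

\subsection{Energy estimates}
Set
\[
 D=\frac1{2t}\|b_v\|_2^2,\qquad \cW_t(f)=\frac12\int(w_t*f)f,\qquad H=D+\cW_t(\rho).
\]
We have $\frac{d}{dt}\frac12\|b_v\|_2^2=-\int jV_v$. The kernel $t\partial_tw_t(z)=tw(tz)^3$ is positive and has integral $2$. So \eqref{eq:cons} gives
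\begin{equation}\label{eq:Hprime}
 tH'=-D+\tfrac12\int(t\partial_tw_t*\rho)\rho\le-D+\|\rho\|_2^2 .
\end{equation}
A first bound comes from the interaction Morawetz functional of \cite{PV,CGT}.

\begin{lemma}\label{lem:crude}
For each $0<\theta\le\frac1{100}$ we have $H+\|\rho\|_2^2\lesssim_\theta t^\theta$ and $\|\rho_v\|_2\lesssim_\theta t^{3(1+\theta)/4}$.
\end{lemma}
\begin{proof}
Splitting frequencies at $\delta t$, we find
\begin{equation}\label{eq:split}
 \|\rho\|_2^2\le\frac2{k(\delta)}\cW_t(\rho)+(\delta t)^{-2}\|\rho_v\|_2^2 .
\end{equation}
Fix $\delta$ with $2/k(\delta)\le\theta/4$. Let $m_0(v)=\int_{-\infty}^v\rho$ and $\mathcal I=\int jm_0$. Since $m_0$ is increasing and $zw_t'(z)\le0$, symmetrization gives $\int\rho m_0V_v\le0$. By \eqref{eq:cons} and \eqref{eq:polar},
\[
 \mathcal I'\ge t^{-2}\int\big(\rho|b_v|^2-j^2+\tfrac14\rho_v^2\big)=\tfrac12t^{-2}\|\rho_v\|_2^2 .
\]
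Also $|\mathcal I|\le M^{3/2}\sqrt{2tH}$, so $2\delta^{-2}|\mathcal I|/t\le\theta H/4+C$. Put $\widetilde H=H-2\delta^{-2}\mathcal I/t$. Then $H\le2\widetilde H+C$, and \eqref{eq:Hprime} and \eqref{eq:split} give
\[
 t\widetilde H'\le\theta H/2+C\le\theta\widetilde H+C .
\]
Thus $H\lesssim t^\theta$. Next, $\|\rho_v\|_2\le2\|b\|_\infty\|b_v\|_2\lesssim\|b_v\|_2^{3/2}\lesssim t^{3(1+\theta)/4}$. The bound on $\|\rho\|_2$ now follows from \eqref{eq:split}.
\end{proof}

From now on $\theta=3\cdot10^{-6}$. Fix $T$ larger than an absolute constant $T_0$, and put
\[
 I=[T^{11/12},T],\qquad \lambda=\log T,\qquad a=T^{-5/6},\qquad \alpha=T^{-1},\qquad h=\frac\lambda t,\qquad \err=T^{-1/20}.
\]
All constants below are independent of $T$. For $t\in I$ we have $T^{1/12}\le ta\le T^{1/6}$, and Lemma \ref{lem:crude} gives
\begin{equation}\label{eq:small}
 \lambda a\|\rho\|_2\|\rho_v\|_2+\lambda a^2\|\rho_v\|_2^2+(ta)^{-1}\|\rho\|_2^2+\lambda\alpha\lesssim\err .
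\end{equation}

\subsection{A convex model of the potential energy}
For $r>0$ let $\psi_r(z)=r^{-2}(r-|z|)_+$, and let $\psi_0$ be the Dirac mass. Each $\psi_r$ has integral one. Define $\cU^r(f)=\frac12\int(\psi_r*f)f$. Then
\begin{equation}\label{eq:tent}
 \cU^0(f)-\cU^r(f)=\frac14\int\psi_r(z)\|f(\cdot+z)-f\|_2^2\,dz\in\big[0,\ r^2\|f'\|_2^2\big].
\end{equation}
If $f\ge0$ has mass $M$, then $0\le\cU^r(f)\le M^2/(2r)$.

Taylor's formula gives $w_t=\int_0^\infty\psi_r\,\omega_t(r)\,dr$, where
\[
 \omega_t(r)=r^2w_t''(r)=t\omega(tr),\qquad \omega(x)=\frac{x^2(2x^2-1)}{(1+x^2)^{5/2}} .
\]
We have $|\omega(x)|\le2/x$ for all $x>0$. For $x\ge1$ we have $\omega>0$, $x\omega=2+O(x^{-2})$, and $(x\omega)'=O(x^{-3})$. The model energy is
\[
 \cU_t(f)=\ell\,\cU^0(f)+\int_a^T\cU^r(f)\,\omega_t(r)\,dr,\qquad \ell=\int_0^a\omega_t(r)\,dr=2\log(ta)+O(1).
\]
On $I$ its weights are positive, and
\begin{equation}\label{eq:weights}
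 \ell\ge\lambda/7,\qquad \ell+\int_a^T\omega_t\,dr\le5\lambda .
\end{equation}
By \eqref{eq:small}, \eqref{eq:tent}, and the expansions of $\omega$,
\begin{equation}\label{eq:model}
 \cW_t(\rho)=\cU_t(\rho)+O(\err),\qquad
 t\partial_t\cU_t(f)=\|f\|_2^2\big(1+O((ta)^{-2})\big)
\end{equation}
for $t\in I$ and any fixed $f\in L^2$.

Call a map $\phi$ \emph{admissible} if it is smooth, $\phi-v$ is bounded, and $\phi'$ lies between two positive constants. Let $f,g\ge0$ be $H^1$ functions of mass $M$, and let $r\ge0$. We need two facts about admissible maps. The first is displacement convexity \cite{McC}:
\begin{equation}\label{eq:convex}
 \cU^r(\phi_\#f)\ge\cU^r(f)+\int f\,(\phi-v)\,(\psi_r*f)'\,dv .
\end{equation}
For $r>0$, write $\cU^r(\phi_\#f)=\iint_{v>v'}\psi_r(\phi(v)-\phi(v'))f(v)f(v')$ and use the convexity of $\psi_r$ on $(0,\infty)$. For $r=0$, write $\cU^0(\phi_\#f)=\frac12\int f^2/\phi'$ and use $1/\phi'\ge2-\phi'$. The second fact is
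\begin{equation}\label{eq:back}
 \phi_\#(f+\alpha)=g+\alpha\quad\Longrightarrow\quad\cU^r(\phi_\#f)\le\cU^r(g)+\alpha M .
\end{equation}
To see it, apply $0\le\phi_\#f\le g+\alpha$ to the two factors in turn.

The kernel $w$ is not convex near the origin. The next lemma shows that this costs only $O(\err)$.

\begin{lemma}\label{lem:pressure}
For $t\in I$ and every admissible $\phi$,
\[
 \mathcal V:=-\int\rho\,(\phi-v)\,(w_t*\rho)_v\,dv\ \ge\ \cU_t(\rho)-\cU_t(\phi_\#\rho)-C\err ,
\]
with $C$ independent of $\phi$.
\end{lemma}
\begin{proof}
Write $z=v-v'$ and $\tilde z=\phi(v)-\phi(v')$. By symmetrization,
\[
 \mathcal V=\iint_{z>0}(-w_t'(z))(\tilde z-z)\rho(v)\rho(v').
\]
Let $\Psi=\int_a^\infty\psi_r\omega_t\,dr$. This function is convex on $(0,\infty)$, affine on $[0,a]$, and equal to $w_t$ on $[a,\infty)$. Also $0\le\Psi\le2/a$ and $|\Psi'|\le a^{-2}$. On $(0,\infty)$ decompose
\[
 -w_t'=-\Psi'\mathbf 1_{z>1/t}+\gamma .
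\]
Then $\gamma$ is supported in $[0,a]$. It is nonnegative, because $w_t$ is decreasing on $(0,\infty)$ and convex on $[1/t,\infty)$. Let $\mathcal V=\mathcal V_1+\mathcal V_2$ be the corresponding splitting.

Convexity gives $-\Psi'(z)(\tilde z-z)\ge\Psi(z)-\Psi(\tilde z)$. The pairs with $0<z\le1/t$ contribute at most $2(ta)^{-1}\|\rho\|_2^2$ to $\iint\Psi(z)\rho(v)\rho(v')$. The scales $r>T$ contribute $O(1/T)$. Hence
\[
 \mathcal V_1\ge\int_a^T\big(\cU^r(\rho)-\cU^r(\phi_\#\rho)\big)\omega_t\,dr-C\err .
\]

For the other term, $\mathcal V_2=\int(\phi'-1)P\,dy$, where
\[
 P(y)=\iint_{v'<y<v}\gamma(v-v')\rho(v)\rho(v')\ge0 .
\]
Let $\Gamma=\int_0^az\gamma\,dz$. Integration by parts gives
\[
 \Gamma=\int_0^a(w_t-\Psi)\,dz+O((ta)^{-2})=\frac\ell2+O((ta)^{-2}).
\]
Since $\|P-\Gamma\rho^2\|_1\le\Gamma a\|\rho\|_2\|\rho_v\|_2$, we get $\|P-\frac\ell2\rho^2\|_1\lesssim\err$ from \eqref{eq:small}. The function $\tau=\min\{\phi'-1,1\}$ satisfies $|\tau|\le1$ and $\phi'-1\ge\tau\ge1-1/\phi'$. Therefore
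\[
 \mathcal V_2\ge\int\tau P\ge\frac\ell2\int\Big(1-\frac1{\phi'}\Big)\rho^2-C\err
 =\ell\big(\cU^0(\rho)-\cU^0(\phi_\#\rho)\big)-C\err .\qedhere
\]
\end{proof}

\subsection{The mass coordinate and the multiplier}
For $t\ge1$ let
\[
 m(t,v)=\alpha v+\int_{-\infty}^v\rho(t,v')\,dv' .
\]
The term $\alpha v$ serves only to avoid vacuum. Let $Y(t,\cdot):\RR\to\RR$ be the inverse of $m(t,\cdot)$, and let $p=1/Y_m=\rho\circ Y+\alpha$. We write $\|\cdot\|_*$ for the norm of $L^2(\RR,dm)$. By \eqref{eq:cons}, $Y_t=t^{-2}(j\circ Y)/p$. So \eqref{eq:polar} gives
\begin{equation}\label{eq:Yt}
 \|Y_t\|_*\le t^{-2}\|b_v\|_2 .
\end{equation}

\begin{lemma}\label{lem:step}
There is $\zeta\in\bigcap_kC^1(I;H^k(dm))$ such that $Z=Y+\zeta$ satisfies $\inf Y_m\le Z_m\le1/\alpha$ and
\begin{equation}\label{eq:step}
 \zeta=-\frac h2\,\partial_m(q^2),\qquad q:=1/Z_m .
\end{equation}
Moreover, with $R=p/q$,
\begin{gather}
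 \|Z_t\|_*\le\|Y_t\|_*+t^{-1}\|\zeta\|_*,\label{eq:Zt}\\
 \int R^2p_mq_m\,dm\le\int Rp_m^2\,dm .\label{eq:quantum}
\end{gather}
\end{lemma}
\begin{proof}
Fix $t$. Extend $\pi(g)=-\frac12g^{-2}$ from $[\inf Y_m,1/\alpha]$ to a smooth function on $\RR$ whose derivative lies between two positive constants. The map $\zeta\mapsto\zeta-h\partial_m\pi(Y_m+\zeta_m)$ is Lipschitz and strongly monotone from $H^1$ to $H^{-1}$. It therefore has a unique zero. The equation shows inductively that this zero lies in every $H^k$. Differentiating the equation gives
\[
 Z_m-Y_m=h\partial_m^2\pi(Z_m).
\]
Since $Z_m\to1/\alpha$ at infinity, the maximum principle gives the bounds on $Z_m$. Thus \eqref{eq:step} holds.

The linearized operator $1-h\partial_mq^3\partial_m$ is invertible, so $\zeta$ is $C^1$ in $t$ by the implicit function theorem. Differentiating \eqref{eq:step} in $t$, we get
\[
 Z_t-h\partial_m(q^3\partial_mZ_t)=Y_t-\zeta/t .
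\]
Pairing with $Z_t$ proves \eqref{eq:Zt}.

Finally, $-\frac h2\partial_m^2(q^2)=1/q-1/p$ has the sign of $R-1$. Multiply it by $(R^3-1)/3$ and integrate by parts. Since $qR_m=p_m-Rq_m$,
\[
 0\le\int qq_mR^2R_m=\int R^2p_mq_m-\int R^3q_m^2 .
\]
By Cauchy--Schwarz, $Q=\int R^2p_mq_m\ge0$ then satisfies
\[
 Q^2\le\int Rp_m^2\int R^3q_m^2\le Q\int Rp_m^2 .
\]
This is \eqref{eq:quantum}.
\end{proof}

Define the regularized density $\sigma(t)\ge0$ by $\sigma\circ Z=q-\alpha$. Its mass is
\[
 \int(1-\alpha Z_m)\,dm=\int(1-\alpha Y_m)\,dm=M,
\]
because $\zeta$ vanishes at infinity. The maps $Y$ and $Z$ push $dm$ forward to $\rho+\alpha$ and $\sigma+\alpha$, respectively. Equation \eqref{eq:step} says that $\zeta=-h\sigma'\circ Z$. Hence
\begin{equation}\label{eq:slope}
 \|\sqrt\sigma\,\sigma'\|_2\le\|\zeta\|_*/h .
\end{equation}

\begin{lemma}\label{lem:compare}
Let $t\in I$ and $r\ge0$. Let $(X,g)$ be either $(Y(t'),\rho(t'))$ with $t'\ge1$, or $(Z(t'),\sigma(t'))$ with $t'\in I$. Then, at time $t$,
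\begin{align}
 \cU^0(\sigma)&\le\cU^0(\rho)-\|\zeta\|_*^2/h,\label{eq:c1}\\
 \cU^r(\sigma)&\le\cU^r(\rho)+\alpha M,\label{eq:c2}\\
 \cU^r(\sigma)&\le\cU^r(g)+\alpha M+\frac3{2h}\|\zeta\|_*\|X-Z\|_* .\label{eq:c3}
\end{align}
\end{lemma}
\begin{proof}
We have $\int(p-\alpha)\,dm=\|\rho\|_2^2+\alpha M$, and likewise for $q$ and $\sigma$. The convexity of $1/x$ gives $p\ge q+q^2\zeta_m$. By \eqref{eq:step},
\[
 \|\rho\|_2^2-\|\sigma\|_2^2\ge\int q^2\zeta_m\,dm=2\|\zeta\|_*^2/h ,
\]
which is \eqref{eq:c1}.

The admissible map $\phi=X\circ Z^{-1}$ sends $\sigma+\alpha$ to $g+\alpha$. By \eqref{eq:convex} and \eqref{eq:back},
\begin{equation}\label{eq:c0}
 \cU^r(\sigma)\le\cU^r(g)+\alpha M-\int\sigma(\phi-v)(\psi_r*\sigma)'\,dv .
\end{equation}
If $X=Y(t)$, then $\phi-v=h\sigma'$. For $r>0$ the last integral is then
\[
 \frac h{2r^2}\int\big(\sigma(v+r)^2-\sigma(v)^2\big)\big(\sigma(v+r)-\sigma(v)\big)\,dv\ge0 .
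\]
This proves \eqref{eq:c2}; the case $r=0$ is contained in \eqref{eq:c1}.

For \eqref{eq:c3} with $r>0$, write
\[
 (\psi_r*\sigma)'(v)=r^{-2}\int_0^r\big(\sigma(v+z)-\sigma(v-z)\big)\,dz
\]
and use
\begin{equation}\label{eq:32}
 \max\{x,y\}^{1/2}|x-y|\le|x^{3/2}-y^{3/2}|,\qquad x,y\ge0 .
\end{equation}
This gives $\|\sqrt\sigma(\psi_r*\sigma)'\|_2\le\|(\sigma^{3/2})'\|_2=\frac32\|\sqrt\sigma\sigma'\|_2$, which is also true for $r=0$. Since $\|\sqrt\sigma(\phi-v)\|_2\le\|X-Z\|_*$, the claim follows from \eqref{eq:c0} and \eqref{eq:slope}.
\end{proof}

\subsection{The virial estimate and the Lyapunov functional}
For $t\in I$ let $\phi(t,v)=Z(t,m(t,v))$, and define
\[
 G=\int j\,(\phi-v)\,dv,\qquad S=t\|\zeta\|_*^2,\qquad B=\cU_t(\rho)-\cU_t(\sigma)+5\lambda\alpha M .
\]
From \eqref{eq:weights}, \eqref{eq:c1}, and \eqref{eq:c2} we obtain
\begin{equation}\label{eq:SB}
 S\le\lambda\big(\cU^0(\rho)-\cU^0(\sigma)\big)\le7B,\qquad |G|\le\sqrt{2DS}\le\tfrac12B+7D .
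\end{equation}

\begin{lemma}\label{lem:virial}
On $I$ we have $tG'\ge\frac12B-11D-C\err$.
\end{lemma}
\begin{proof}
We regard $p$, $R$, and $Z_t$ also as functions of $v$, through $m(t,v)$. Then $\phi_v=R$ and $\phi_t=Z_t-t^{-2}jR/p$. By \eqref{eq:cons},
\[
 tG'=\frac1t\int\Big[\Big(|b_v|^2-\frac{j^2}p\Big)R+\frac14\rho_vR_v\Big]dv-2D+t\int jZ_t\,dv+\mathcal V .
\]
By \eqref{eq:polar}, $|b_v|^2-j^2/p\ge\rho_v^2/(4p)$. Also $\partial_v=p\,\partial_m$ and $pR_m=Rp_m-R^2q_m$. So the first integral is at least
\[
 \frac14\int\big(Rp_m^2+p\,p_mR_m\big)\,dm=\frac14\int\big(2Rp_m^2-R^2p_mq_m\big)\,dm ,
\]
which is nonnegative by \eqref{eq:quantum}. By \eqref{eq:Yt}, \eqref{eq:Zt}, and \eqref{eq:SB},
\[
 \Big|t\int jZ_t\,dv\Big|\le t\|b_v\|_2\|Z_t\|_*\le2D+\sqrt{2DS}\le9D+\tfrac12B .
\]
Finally, $\phi_\#(\rho+\alpha)=\sigma+\alpha$. Lemma \ref{lem:pressure} and \eqref{eq:back} therefore give $\mathcal V\ge B-C\err$.
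\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:large}]
\emph{Step 1: decay of the kinetic energy.} We compare the solution on $I$ with the fixed density $\nu=\sigma(T)$. Set
\[
 N(t)=t\|Y(t)-Z(T)\|_*^2,\qquad \cL(t)=H(t)-\cU_t(\nu)-\tfrac1{30}\big(G(t)+N(t)\big).
\]
By \eqref{eq:Yt},
\begin{equation}\label{eq:N}
 tN'\ge N-2\sqrt{2ND}\ge\tfrac12N-4D .
\end{equation}
Apply \eqref{eq:c3} with $(X,g)=(Z(T),\nu)$ and use \eqref{eq:SB}. For every $r\ge0$ this gives
\begin{equation}\label{eq:target}
 \cU^r(\sigma)-\cU^r(\nu)\le\alpha M+\frac3{2\lambda}\big(S+\sqrt{SN}\big)\le\alpha M+\frac{21}\lambda(B+N).
\end{equation}
We have $\|\nu\|_2^2\le\|\rho(T)\|_2^2\lesssim T^\theta$. Combining \eqref{eq:Hprime}, \eqref{eq:model}, \eqref{eq:SB}, and \eqref{eq:target} with $r=0$, we find
\[
 t\frac d{dt}\big(H-\cU_t(\nu)\big)\le-D+2\big(\cU^0(\rho)-\cU^0(\nu)\big)+C\err\le-D+\frac{56}\lambda(B+N)+C\err .
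\]
Together with Lemma \ref{lem:virial} and \eqref{eq:N}, this yields, for $T\ge T_0$,
\[
 t\cL'\le-\frac D2-\Big(\frac1{60}-\frac{56}\lambda\Big)(B+N)+C\err\le-\frac1{120}(D+B+N)+C\err .
\]
On the other hand, \eqref{eq:weights} and \eqref{eq:target} give $\cU_t(\sigma)-\cU_t(\nu)\le105(B+N)+C\err$. By \eqref{eq:model} and \eqref{eq:SB},
\[
 \cL\le110(D+B+N)+C\err .
\]
Hence $t\cL'\le-c_1\cL+C\err$ on $I$, where $c_1=1/13200$.

At $t=T^{11/12}$ we have $\cL\le H+\sqrt{2DS}\lesssim\lambda T^\theta$, by Lemma \ref{lem:crude} and $S\le\lambda\cU^0(\rho)$. Since $c_1/12-\theta>2c_0$, integration over $I$ gives $\cL(T)\le CT^{-2c_0}$.

At $t=T$ we have $\sigma=\nu$ and $N=S$. So \eqref{eq:model} and \eqref{eq:SB} give
\[
 \cL(T)\ge D+B-\tfrac1{30}\big(\tfrac12B+7D+7B\big)-C\err\ge\tfrac12(D+B)-C\err .
\]
We conclude that
\begin{equation}\label{eq:DB}
 D(T)+B(T)+S(T)\lesssim T^{-2c_0}.
\end{equation}
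As $T\ge T_0$ is arbitrary, and Lemma \ref{lem:crude} covers earlier times, $\|b_v(t)\|_2\lesssim t^{1/2-c_0}$ for all $t\ge1$.

\emph{Step 2: regularity of the density.} Let $T\ge T_0$, $r=T^{-1/2}$, and $t\ge T/2$. By \eqref{eq:SB} and \eqref{eq:DB},
\[
 \cU^0(\rho(T))\le\cU^0(\nu)+CT^{-2c_0}.
\]
By \eqref{eq:32}, Cauchy--Schwarz, \eqref{eq:slope}, and \eqref{eq:DB},
\[
 \|\nu(\cdot+z)-\nu\|_2^2\le\|\nu^{3/2}(\cdot+z)-\nu^{3/2}\|_2\,(2M)^{1/2}\lesssim|z|\,T^{1/2-c_0}.
\]
So \eqref{eq:tent} gives $\cU^0(\nu)\le\cU^r(\nu)+CT^{-c_0}$. Next, \eqref{eq:Yt} and Step 1 give $\|Y(t)-Z(T)\|_*\lesssim T^{-1/2-c_0}$. Applying \eqref{eq:c3} at time $T$, we get $\cU^r(\nu)\le\cU^r(\rho(t))+CT^{-2c_0}$. Altogether,
\begin{equation}\label{eq:mono}
 \cU^0(\rho(T))\le\cU^r(\rho(t))+CT^{-c_0},\qquad t\ge T/2 .
\end{equation}

Since $\cU^r\le\cU^0$, this shows that $\cU^0(\rho(t_2))\le\cU^0(\rho(t_1))+Ct_1^{-c_0}$ whenever $T_0\le t_1\le t_2\le2t_1$. Summing over dyadic intervals, we get
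\[
 \cU^0(\rho(t))\le\cU^0(\rho(T))+CT^{-c_0},\qquad t\ge T .
\]
In particular $\|\rho(t)\|_2\lesssim1$. Combining this with \eqref{eq:mono} gives $\cU^0(\rho(t))-\cU^r(\rho(t))\lesssim T^{-c_0}$ for $t\ge T$. As $1-\widehat{\psi_r}(\eta)\gtrsim1$ for $|\eta|\ge1/r$, it follows that
\[
 \int_{|\eta|\ge K}|\widehat\rho(t,\eta)|^2\,d\eta\lesssim K^{-2c_0},\qquad \sqrt{T_0}\le K\le\sqrt t .
\]
For $K\ge\sqrt t$, use also $\|\rho_v\|_2^2\lesssim t^{3/2}$. The same integral is then $\lesssim\min\{t^{-c_0},t^{3/2}K^{-2}\}\le K^{-c_0}$. Hence $\rho(t)$ is bounded in $H^{c_0/4}$ for $t\ge T_0$. Lemma \ref{lem:crude} covers $t\le T_0$.
\end{proof}

\section{Nonlinear estimates for small data}\label{sec:small}
\begin{proposition}\label{prop:small}
Let $\mu\neq0$ and $\frac12<r<s$. If $\varepsilon=\|\la x\ra^su_0\|_2$ is small enough, depending on $\mu,r,s$, then for $t\ge1$,
\[
 \|\rho(t)\|_{H^r}\lesssim\varepsilon^2,\qquad \|b(t)\|_{H^r}\lesssim\varepsilon L^C,\qquad \|j(t)\|_{H^{r-1}}\lesssim\varepsilon^2L^C .
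\]
\end{proposition}

Set $\delta=\frac12\min\{1,r-\frac12,s-r\}$. Then $\|\la\eta\ra^\delta\widehat f\|_1\lesssim\|f\|_{H^r}$ and $\|\widehat f\|_1\lesssim\|f\|_{H^{r-\delta}}$. Let $P_N$, for dyadic $N\ge4$, be Littlewood--Paley projections. Their symbols $\chi_N$ are real, even, and supported in $\{N/2\le|\eta|\le2N\}$. Let $\widetilde P_N$ be the sharp projection onto this set.

\subsection{Bilinear estimates}
\begin{lemma}\label{lem:bilinear}
We have
\begin{align}
 \|P_N(fg)-fP_Ng-gP_Nf\|_2&\lesssim N^{-r-\delta}\|f\|_{H^r}\|g\|_{H^r},\label{eq:leib}\\
 \big\|P_Nj-\widetilde P_N\partial_v\Im(\bar bP_Nb)\big\|_2&\lesssim N^{1-r-\delta}\|b\|_{H^r}^2 .\label{eq:current}
\end{align}
\end{lemma}
\begin{proof}
By symmetry we may assume that the input frequencies satisfy $|\xi|\le|\eta|$. The symbol in \eqref{eq:leib} is $\chi_N(\xi+\eta)-\chi_N(\xi)-\chi_N(\eta)$. It vanishes unless $|\eta|\ge N/4$, and it is $O(\min\{1,|\xi|/N\})$. It is therefore $O(N^{-r-\delta}|\xi|^\delta|\eta|^r)$, and Young's inequality applies.

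Up to a constant, the symbol in \eqref{eq:current} is the restriction to $N/2\le|\xi+\eta|\le2N$ of
\[
 (\xi+\eta)\big(\chi_N(\xi+\eta)-\chi_N(\eta)+\chi_N(\xi)\big)-2\xi\chi_N(\xi+\eta).
\]
On this set it is $O(|\xi|)$, and $|\eta|\ge N/4$. If $|\eta|\le8N$, we bound it by $CN^{1-r-\delta}|\xi|^\delta|\eta|^r$ and argue as before. If $|\eta|>8N$, then $|\xi|\sim|\eta|$, and since $2r>1$ we bound it by $CN^{1-2r}|\xi|^r|\eta|^r$. The Fourier transform of this part is bounded pointwise by Cauchy--Schwarz. Its $L^2$ norm is thus $\lesssim N^{3/2-2r}\|b\|_{H^r}^2$, which suffices because $\delta<r-\frac12$.
\end{proof}

\subsection{The bootstrap argument}
\begin{proof}[Proof of Proposition \ref{prop:small}]
By Lemma \ref{lem:lwp}, $\|b(1)\|_{H^s}\lesssim\varepsilon$. Assume that $\|\rho(t)\|_{H^r}\le\varepsilon$ on $[1,T]$. We show that then $\|\rho(t)\|_{H^r}\le C\varepsilon^2$ on $[1,T]$, with $C$ independent of $T$. The proposition will follow by continuity. All times below lie in $[1,T]$. Note that
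\[
 A:=\sup_{[1,T]}\|b(t)\|_\infty\lesssim\varepsilon^{1/2},\qquad \|V\|_{H^r}\lesssim\varepsilon L/t .
\]

\emph{Step 1: logarithmic growth of $b$.} The potential $V$ is real, and
\[
 |\la\xi+\eta\ra^r-\la\eta\ra^r|\lesssim\la\xi\ra^r+\la\xi\ra^\delta\la\eta\ra^{r-\delta}.
\]
Hence
\[
 \frac d{dt}\|b\|_{H^r}\le\|[\la\partial_v\ra^r,V]b\|_2\lesssim\|V\|_{H^r}\|b\|_{H^{r-\delta}}\lesssim\frac Lt\,\|b\|_2^{\delta/r}\|b\|_{H^r}^{1-\delta/r}.
\]
By mass conservation, $\|b\|_{H^r}\lesssim\varepsilon L^{2r/\delta}$. The standard product law $H^r\cdot H^{r-1}\subset H^{r-1}$, valid for $r>\frac12$, gives $\|j\|_{H^{r-1}}\lesssim\varepsilon^2L^C$.

\emph{Step 2: the equations at frequency $N$.} Let
\[
 y=P_Nb,\qquad n=P_N\rho,\qquad q=\Im(\bar by),\qquad \lambda=\log N,\qquad \err=\varepsilon\lambda^{C_1}N^{-r-\delta},
\]
with $C_1$ a large constant. Let $t\le N^3$, so that $L\lesssim\lambda$. Apply \eqref{eq:leib} to $\bar bb$ and to $Vb$, and apply \eqref{eq:current} in the continuity equation. By Step 1,
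\begin{align}
 \|n\|_2&\le2\|b\|_\infty\|y\|_2+C\varepsilon\err,\label{eq:n}\\
 \frac d{dt}\|y\|_2^2&=-\frac{2\kappa}t\int(w_t*n)\,q+O\big(t^{-1}\err\|y\|_2\big),\label{eq:y}\\
 \partial_tn&=-t^{-2}\partial_v^2\widetilde P_Nq+O_{L^2}\big(t^{-2}N^2\err\big).\label{eq:nt}
\end{align}
In \eqref{eq:y} the term $Vy$ has dropped out because $V$ is real.

\emph{Step 3: the range $t\le t_1:=N^2/\lambda$.} Let $\Lambda$ be the Fourier multiplier with symbol $\kappa t\,k(\eta/t)/\eta^2$, and put
\[
 E=\|y\|_2^2+\int n\,\Lambda n+\err^2 .
\]
For $|\eta|\sim N$, \eqref{eq:k} gives $|\Lambda|\lesssim t\lambda N^{-2}\le1$ and $|\partial_t\Lambda|\lesssim\lambda N^{-2}$. By \eqref{eq:n}, $E\sim\|y\|_2^2+\err^2$ when $\varepsilon$ is small. In $E'$ the main terms of \eqref{eq:y} and \eqref{eq:nt} cancel exactly, which leaves
\[
 E'\lesssim\lambda N^{-2}E+\lambda t^{-1}\err E^{1/2}.
\]
Since $\|y(1)\|_2\lesssim\varepsilon N^{-s}\le\err$, we obtain $\|y\|_2+\|n\|_2\lesssim\lambda^2\err$ for $t\le t_1$.

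\emph{Step 4: the range $t_1\le t\le N^3$.} Let $g(t)=\min\{\sqrt{t/t_1},\lambda\}$ and $X=\|y\|_2+g\|n\|_2$. From \eqref{eq:y}, \eqref{eq:nt}, and $\|q\|_2\le A\|y\|_2$,
\[
 X'\le\Big[\frac{g'}g+CA\Big(\frac\lambda{tg}+\frac{gN^2}{t^2}\Big)\Big]X+C\err\Big(\frac1t+\frac{gN^2}{t^2}\Big).
\]
Over $[t_1,N^3]$ we have
\[
 \int\frac{g'}g\,dt\le\log\lambda,\qquad \int\frac\lambda{tg}\,dt\le5\lambda,\qquad \int\frac{gN^2}{t^2}\,dt\le2\lambda .
\]
Gronwall's inequality gives $X\lesssim\lambda^3N^{7CA}\err$. Take $\varepsilon$ so small that $7CA\le\delta/4$. Insert the resulting bound for $y$ into \eqref{eq:n}, together with $\|b\|_\infty\lesssim\varepsilon\lambda^C$ from Step 1. This gives
\begin{equation}\label{eq:nbound}
 \|P_N\rho(t)\|_2\lesssim\varepsilon^2N^{-r-\delta/2},\qquad t\le N^3 .
\end{equation}

\emph{Step 5: the range $t\ge N^3$.} By \eqref{eq:cons} and Step 1, $\|\partial_tn\|_2\lesssim\varepsilon^2t^{-2}L^CN^{2-r}$. The integral of this bound over $t\ge N^3$ is $O(\varepsilon^2\lambda^CN^{-1-r})$. So \eqref{eq:nbound} holds on all of $[1,T]$. We sum over $N$ and use $|\widehat\rho|\le M\lesssim\varepsilon^2$ at low frequencies. The result is $\|\rho\|_{H^r}\lesssim\varepsilon^2$.
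\end{proof}

\section{Modified scattering}\label{sec:scat}
In the setting of either theorem, $\|j(t)\|_{H^{-1}}\lesssim t^{1/2}$. For large data this follows from $\|j\|_1\le\|b\|_2\|b_v\|_2$. By \eqref{eq:cons}, $\rho(t)$ has a limit $\rho_\infty$ in $H^{-2}$, and
\begin{equation}\label{eq:J}
 \rho(t)-\rho_\infty=\partial_v\cJ(t),\qquad \cJ(t)=\int_t^\infty\tau^{-2}j(\tau)\,d\tau .
\end{equation}
The limit inherits the Sobolev bounds of $\rho(t)$ and the bound $|\widehat{\rho_\infty}|\le M$. Define $\Theta$ by \eqref{eq:Theta} with $\rho_\infty$ in place of $|\widehat{u_\infty}|^2$. We shall see that these two functions agree.

The function $V_\infty=\partial_t\Theta$ has Fourier transform $\kappa t^{-1}k_0(\eta/t)\widehat{\rho_\infty}$. Thus
\[
 t\,(\widehat V-\widehat{V_\infty})=\kappa k(\eta/t)(\widehat\rho-\widehat{\rho_\infty})+\kappa(k-k_0)(\eta/t)\,\widehat{\rho_\infty}.
\]
Apply \eqref{eq:k}, and use \eqref{eq:J} for $|\eta|\le1$. For $q\ge0$ and $0<\vartheta\le1$ we obtain
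\begin{equation}\label{eq:VV}
 t\|V-V_\infty\|_{H^q}\lesssim L\big(\|\rho-\rho_\infty\|_{H^q}+\|\cJ\|_{H^{-1}}\big)+t^{-\vartheta}\|\rho_\infty\|_{H^{q+\vartheta}} .
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:large}]
Here $c$ denotes a positive absolute constant, which may decrease from line to line. Proposition \ref{prop:large} and Sobolev embedding show that $b(t)$ is bounded in $L^2\cap L^{p_0}$ for an absolute $p_0>4$. Together with $\|b\|_\infty^3\lesssim\|b\|_4^2\|b_v\|_2$, this proves \eqref{eq:largedecay}.

Interpolating $\|\rho-\rho_\infty\|_{H^{-2}}\lesssim t^{-1/2}$ with the $H^{c_0/4}$ bound gives $\|\rho-\rho_\infty\|_2\lesssim t^{-c}$. By \eqref{eq:VV} and \eqref{eq:V},
\[
 \|V-V_\infty\|_2\lesssim t^{-1-c},\qquad \|V\|_{H^{c_0/4}}\lesssim L/t .
\]
Let $\Pi$ be the multiplier $\chi(\eta/\sqrt t)$, where $\chi\in C_c^\infty$ equals $1$ near $0$. By \eqref{eq:b},
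\[
 i\partial_t(e^{i\Theta}\Pi b)=e^{i\Theta}\Big(i(\partial_t\Pi)b-\frac1{2t^2}\Pi b_{vv}+[\Pi,V]b+(V-V_\infty)\Pi b\Big).
\]
The first two terms have $L^2$ norm $\lesssim t^{-3/2}\|b_v\|_2\lesssim t^{-1-c_0}$. The last term has $L^1$ norm $O(t^{-1-c})$. If $\varphi_t$ denotes the convolution kernel of $\Pi$, then
\[
 \|[\Pi,V]b\|_1\le\|b\|_2\int|\varphi_t(z)|\,\|V(\cdot-z)-V\|_2\,dz\lesssim t^{-c_0/8}\|V\|_{H^{c_0/4}}\lesssim t^{-1-c}.
\]
Also $\|b-\Pi b\|_2\lesssim t^{-c_0}$. Thus, for $t'\ge t$, the difference
\[
 f=e^{i\Theta(t)}b(t)-e^{i\Theta(t')}b(t')
\]
has norm $O(t^{-c})$ in $L^1+L^2$. It follows that $\int\min\{|f|,|f|^2\}\lesssim t^{-c}$. We split at $|f|=1$ and interpolate with the $L^{p_0}$ bound. This gives $\|f\|_p\lesssim t^{-c}$ for $2\le p\le4$.

So $e^{i\Theta}b$ converges in $L^2\cap L^4$ at the rate $t^{-c}$. Call the limit $\widehat{u_\infty}$. Then $|\widehat{u_\infty}|^2=\rho_\infty$ and $\|u_\infty\|_2=\|u_0\|_2$. Finally, $\|b-\cS b\|_2\lesssim t^{-1/2}\|b_v\|_2\lesssim t^{-c_0}$. Since $\cS$ is unitary, \eqref{eq:largescat} follows from \eqref{eq:errors}.
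\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:small}]
Choose $r\in(s',s)$ such that $\vartheta:=\min\{1,(r-s')/2\}>\beta$, and apply Proposition \ref{prop:small}. The bound on $\rho$ gives $\|b\|_\infty\lesssim\varepsilon$, and hence the decay estimate in \eqref{eq:smallscat}.

We have $\|\cJ\|_{H^{r-1}}\lesssim\varepsilon^2t^{-1}L^C$. Interpolation between $H^{r-2}$ and $H^r$ gives $\|\rho-\rho_\infty\|_{H^{s'}}\lesssim\varepsilon^2t^{-\vartheta}L^C$. By \eqref{eq:VV},
\[
 \|V-V_\infty\|_{H^{s'}}\lesssim\varepsilon^2t^{-1-\vartheta}L^C .
\]
Since $s'<r$, we also have $\|\Theta\|_{H^{s'}}\lesssim\varepsilon^2L^2$ and $\|V_\infty\|_{H^{s'}}\lesssim\varepsilon^2L/t$. By the standard composition estimate, multiplication by $e^{\pm i\Theta}$ has norm $O(L^C)$ on $H^{s'}$.

Put $\tilde b=\cS^{-1}b$. Then
\[
 i\partial_t\tilde b-V_\infty\tilde b=(\cS^{-1}-1)(Vb)+(V-V_\infty)b+V_\infty(b-\tilde b).
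\]
Since $\|(\cS^{-1}-1)f\|_{H^{s'}}\lesssim t^{-\vartheta}\|f\|_{H^r}$, the right side is $O(\varepsilon^3t^{-1-\vartheta}L^C)$ in $H^{s'}$. Hence $e^{i\Theta}\tilde b$ converges in $H^{s'}$. Its limit $\widehat{u_\infty}$ has norm $O(\varepsilon)$, and $b_*=e^{-i\Theta}\widehat{u_\infty}$ satisfies
\begin{equation}\label{eq:conv}
 \|b-\cS b_*\|_{H^{s'}}+\|b-b_*\|_{H^{s'}}+\|e^{i\Theta}b-\widehat{u_\infty}\|_{H^{s'}}\lesssim\varepsilon t^{-\vartheta}L^C .
\end{equation}
In particular $|\widehat{u_\infty}|^2=\rho_\infty$. Estimate \eqref{eq:smallscat} follows from \eqref{eq:errors} and Sobolev embedding. Also $\rho=|e^{i\Theta}b|^2$, and $e^{i\Theta}b$ is $O(\varepsilon)$ in $H^{s'}$. So $\|\partial_v^m\rho\|_{L^1\cap L^\infty}\lesssim\varepsilon^2$ for $m<s'-\frac12$. Rescaling gives \eqref{eq:mixing}.

It remains to prove \eqref{eq:log4}. Let $s>5$, and repeat the argument with $r=5$, $s'=3$, and $\vartheta=1$, decreasing $\varepsilon_0$ if necessary. Now $\|\Theta\|_{H^4}\lesssim\varepsilon^2L^2$. So \eqref{eq:conv} gives
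\[
 \|\partial_v^2b_*\|_{L^2\cap L^\infty}+\|\partial_v^2b\|_{L^2\cap L^\infty}\lesssim\varepsilon L^4
\]
and
\[
 j=\Im\big(\overline{\widehat{u_\infty}}\,\partial_v\widehat{u_\infty}\big)-\rho_\infty\Theta_v+O_{H^2}(\varepsilon^2t^{-1}L^C).
\]
Thus $\|\cJ\|_{H^2}\lesssim\varepsilon^2L^2/t$, and \eqref{eq:VV} yields $\|V-V_\infty\|_{H^1}\lesssim\varepsilon^2t^{-2}L^3$. Therefore
\[
 \partial_t(e^{i\Theta}b)=ie^{i\Theta}\Big(\frac{b_{vv}}{2t^2}-(V-V_\infty)b\Big)=O_{L^2\cap L^\infty}(\varepsilon t^{-2}L^4),
\]
and $\|b-b_*\|_{L^2\cap L^\infty}\lesssim\varepsilon t^{-1}L^4$. Finally, the inequality $|e^{ix}-1-ix|\lesssim|x|^{9/8}$ gives
\[
 \Big\|\cS b_*-b_*+\frac i{2t}\partial_v^2b_*\Big\|_{H^{3/4}}\lesssim t^{-9/8}\|b_*\|_{H^3}\lesssim\varepsilon t^{-9/8}L^C .
\]
So $\|b-\cS b_*\|_{L^2\cap L^\infty}\lesssim\varepsilon t^{-1}L^4$ as well. By \eqref{eq:errors}, this proves \eqref{eq:log4}.
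\end{proof}

\section{Optimality}\label{sec:opt}
\begin{proof}[Proof of Proposition \ref{prop:optimal}]
(1) Let $\varphi\in C_c^\infty$ equal $1$ on $[-1,1]$, and let $u_0=a\varphi(x/R)$ with $R$ large. The conserved energy satisfies
\[
 \frac12\|\partial_xu_0\|_2^2+\frac\mu2\int(w*|u_0|^2)|u_0|^2\le\frac{Ca^2}R-c|\mu|a^4R\log R .
\]
Take $a^2=C'/(R^2\log R)$, with $C'$ large depending on $\mu$ and $\varphi$. Then the energy is negative, while
\[
 \|\la x\ra^{1/2}u_0\|_2^2\lesssim a^2R^2=C'/\log R\longrightarrow0\qquad(R\to\infty).
\]
Conservation of mass and energy gives $\inf_t\|w*|u(t)|^2\|_\infty>0$. Since $\|w*|u|^2\|_\infty\le\|w\|_2\|u\|_4^2$, the $L^4$ norm does not decay.

Suppose that $\|\cE_2(t)\|_2\to0$. Then $|u(t,x)|^2-t^{-1}g(x/t)\to0$ in $L^1$ for some $g\in L^1$. Approximating $g$ in $L^1$ by $L^2$ functions, and using $w\in L^2\cap L^\infty$, we get $\|w*|u(t)|^2\|_\infty\to0$. This is a contradiction.

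(2) Choose $b(1)\in H^{1/2}\setminus L^\infty$ with small $H^{1/2}$ norm, and solve backward to $t=0$. By Lemma \ref{lem:lwp}, $\|\la x\ra^{1/2}u_0\|_2\lesssim\|b(1)\|_{H^{1/2}}$.
\end{proof}

\end{document}
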